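\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Regular representations]{Stiefel--Whitney classes and Chern
classes of regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, for every finite group $G$ of even order, the invariant
$\nu(G)$ of B.~Kahn, which records the degree of the first non-zero
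Stiefel--Whitney class of the real regular representation. This degree
is half the order of a Sylow $2$-subgroup $S$, unless $S$ is the product
of an elementary abelian group and a metacyclic group mapping onto
$\bbZ/4$. For $2$-groups outside this family we list all the non-zero
Stiefel--Whitney classes of the regular representation. We do the same
for the mod $p$ Chern classes and an arbitrary $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

The real regular representation $\rho_G=\bbR[G]$ of a finite group $G$
has Stiefel--Whitney classes $w_i(\rho_G)$ in
$H^i(G)=H^i(G,\bbZ/2)$. Which of them are non-zero? If $|G|$ is even,
the first non-zero class of positive degree occurs in a degree of the
form $2^{\nu(G)-1}$. The problem of computing $\nu(G)$ goes back to
B.~Kahn, who treated $w_2$ in~\cite{kahn83} and took up the higher
classes in~\cite{kahn91}. These classes govern the Hasse--Witt
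invariants of trace forms of Galois extensions;
see~\cite{serre84,kahn84}. Kahn conjectured that $\nu(G)$ is at least
the minimal number of generators of a Sylow $2$-subgroup, and this
conjecture is the subject of two papers by
P.~A.~Minh~\cite{minh96,minh97}. For the complex regular representation
there is a uniform bound, asserted by Venkov and proved by
Kahn~\cite{kahn99}.

\begin{thm}[Kahn] \label{thm0}
Let $p^n$ be the highest power of the prime $p$ dividing $|G|$. Then the
Chern class $c_i(\bbC[G])\in H^{2i}(G,\bbZ/p)$ is zero for
$0<i<p^n-p^{n-1}$.
\end{thm}

For $p=2$ we have $c_i(\bbC[G])=w_i(\rho_G)^2$, so the Stiefel--Whitney
classes in this range have square zero. They need not vanish, as the
cyclic groups show. We shall see that for a $2$-group they are all
multiples of one explicit class.

For a finite $2$-group $G$ we write $\Phi(G)$ for the Frattini subgroup
and $d(G)=\dim H^1(G)$ for the minimal number of generators. The
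\emph{rank} of a $p$-group is the largest rank of an elementary abelian
subgroup. A class $u\in H^1(G)=\Hom(G,\bbZ/2)$ satisfies $u^2=0$ exactly
when it lifts to $\bbZ/4$.

\begin{thm} \label{thm1}
Let $G$ be a group of order $2^n$ and rank $r$. Put $d=d(G)$ and
\[ I(G)=\{2^n-2^j \mid n-r\le j\le n\}. \]

\smallskip
(a) $w_i(\rho_G)\ne0$ for every $i\in I(G)$.

\smallskip
(b) If $G$ does not map onto $\bbZ/4$, then $w_i(\rho_G)=0$ for every
$i\notin I(G)$.

\smallskip
(c) Suppose that $0\ne u\in H^1(G)$ and $u^2=0$. Write
$H^1(G)=\langle u\rangle\oplus W$ and set
\[ \omega(u)=u\prod_{0\ne t\in W}t . \]
Then $w_i(\rho_G)$ is a multiple of $\omega(u)$ for every
$i\notin I(G)$, and $w_{2^{d-1}}(\rho_G)=\omega(u)$.
\end{thm}

Part (a) is well known (cf.~\cite{benson}) and is included to complete
the picture. The next theorem decides when $\omega(u)$ is non-zero, and
so solves Kahn's problem.

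\begin{thm} \label{thm2}
Let $G$ be a finite group with a Sylow $2$-subgroup $S$ of order
$2^n>1$. The following are equivalent:

\smallskip
(a) $\nu(G)\ne n$,

\smallskip
(b) $w_i(\rho_S)\neq 0$ for some $i\notin I(S)$,

\smallskip
(c) there is a non-zero $u\in H^1(S)$ with $u^2=0$ and $\omega(u)\ne0$,

\smallskip
(d) $S\simeq M\times E$, where $E$ is elementary abelian (possibly
trivial) and $M$ is a metacyclic group (possibly cyclic) which maps onto
$\bbZ/4$.

\smallskip
\noindent
When these conditions hold, $\nu(G)=d(S)$.
\end{thm}

Thus $\nu(G)$ is always one of the two numbers $d(S)$ and $\log_2|S|$.
For example, if $k\ge2$ then $\nu((\bbZ/2^k)^2)=2$, while
$\nu((\bbZ/2^k)^3)=3k$.

The inequality $\nu(G)\ge d(S)$ follows, but we claim no novelty for it.
We have not had access to the full texts
of~\cite{kahn91,minh96,minh97}, and some of our auxiliary statements,
particularly about the class in degree $2^{d-1}$, may be found there.
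Our proofs do not depend on those papers. To our knowledge the value of
$\nu(G)$ for all $G$, and the vanishing statements in all degrees, are
new.

For Chern classes there are no exceptional groups, and
Theorem~\ref{thm0} can be sharpened as follows.

\begin{thm} \label{thm3}
Let $p$ be a prime and $G$ a group of order $p^n$ and rank $r$. Then
$c_i(\bbC[G])\ne0$ in $H^{2i}(G,\bbZ/p)$ if and only if $i=p^n-p^j$ with
$n-r\le j\le n$.
\end{thm}

The proofs go by induction through maximal subgroups, using the Evens
norm. If $H$ has index $2$ in $G$, then all of $\rho_H$ extends to $G$
except for a piece built from linear characters. The error terms in the
induction are therefore multiples of long products of classes of degree
one, and such products rarely survive.

Sections~\ref{sect.products}--\ref{sect.thm1} are devoted to
Theorem~\ref{thm1}, Sections~\ref{sect.easy} and~\ref{sect.class} to
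Theorem~\ref{thm2}, and Section~\ref{sect.chern} to
Theorem~\ref{thm3}. Section~\ref{sect.appl} contains consequences for
classes of low degree and for trace forms.

\section{Products of classes of degree one}
\label{sect.products}

For a finite-dimensional $\bbF_2$-vector space $W$ put
\[ e(W)=\prod_{0\ne t\in W}t\in\Sym(W),\qquad
\phi_W(x)=\prod_{t\in W}(x+t). \]
The polynomial $\phi_W$ is \emph{additive}: it involves only the
monomials $x^{2^j}$, $0\le j\le\dim W$. Its coefficients, the Dickson
invariants, are all non-zero, and the coefficient of $x$ is $e(W)$.

We identify $\Lambda^2W$ with $\Sym^2W$ modulo squares. For
$B=\sum a_i\wedge b_i$ and $j\ge1$ put
\[ \xi_j(B)=\sum_i (a_i^{2^j}b_i+a_ib_i^{2^j}). \]
If $B$ is the image of $q\in\Sym^2W$, then
\begin{equation} \label{e.xi}
\xi_j(B)=Sq^{2^{j-1}}\cdots Sq^2Sq^1q .
\end{equation}
Part (a) of the following lemma is a form of the argument behind Serre's
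theorem on products of Bocksteins~\cite{serre65,serre87}.

\begin{lem} \label{lem.e}
(a) If $0\ne B\in\Lambda^2W$, then $e(W)$ lies in the ideal generated by
the $\xi_j(B)$.

\smallskip
(b) For every $k\ge1$ the sum $\sum_{t\in W}t^k$ is a multiple of
$e(W)$.
\end{lem}

\begin{proof}
(a) Write $B=\sum_{i=1}^m a_i\wedge b_i$, where $a_1,b_1,\dots,a_m,b_m$
is a basis of a subspace $W_1$. Let $X$ be the matrix with rows
$(a_1^{2^j},b_1^{2^j},\dots,a_m^{2^j},b_m^{2^j})$, $0\le j<2m$, and let
$\Sigma$ be the standard alternating matrix. For $i<j$ the $(i,j)$ entry
of $X\Sigma X^{T}$ is $\xi_{j-i}(B)^{2^i}$. The Pfaffian of this matrix
is $\det X$, which equals $e(W_1)$ by Moore's identity. Finally,
$e(W_1)$ divides $e(W)$.

(b) Expand $\sum_t(x+t)^{-1}=\phi_W'(x)/\phi_W(x)=e(W)/\phi_W(x)$ in
powers of $x^{-1}$.
\end{proof}

Through the end of Section~\ref{sect.thm1}, $G$ is a finite $2$-group,
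$V=H^1(G)$ and $d=\dim V$. We let
\[ R=\Ker\big(\Sym^2V\longrightarrow H^2(G)\big) \]
be the space of quadratic relations. By a \emph{square-zero class} we
mean a non-zero class $u$ of degree one with $u^2=0$. The class
$\omega(u)=u\,e(W)$ has degree $2^{d-1}$. It does not depend on the
complement $W$, since the elements of two complements agree modulo $u$.

A plane $P=\langle s,v\rangle\subset V$ will be called
\emph{quaternionic} if $s^2+sv+v^2\in R$; this does not depend on the
basis. An example is $H^1(Q_8)$, where $Q_8$ is the quaternion group.
Applying $Sq^1$ to the relation, we find that in $H^*(G)$
\begin{equation} \label{e.quat}
s^2v=sv^2,\qquad s^3=v^3=0,
\end{equation}
and that every product of four elements of $P$ is zero. It follows that
$s^2e(W)^2\in H^*(G)$ is the same for all complements $W$ of $P$ in $V$.
We call a non-zero class $s\in V$ \emph{bad} if it lies in a
quaternionic plane $P$ for which $s^2e(W)^2\ne0$.

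\begin{lem} \label{lem.choice}
Assume that $G$ has no square-zero class, and is not isomorphic to $E$
or $Q_8\times E$ with $E$ elementary abelian. Then $V$ has a non-zero
subspace $V'$ which contains no bad class and satisfies $e(V')=0$ in
$H^*(G)$.
\end{lem}

\begin{proof}
By the five-term exact sequence, a homomorphism of $2$-groups which is
bijective on $H^1$ and injective on $H^2$ is an isomorphism. Applied to
$G\to G/\Phi(G)$, this shows that $R\ne0$. Since $R$ contains no
non-zero square, it embeds in $\Lambda^2V$. By~\eqref{e.xi} and
Lemma~\ref{lem.e}(a) we have $e(V)=0$ in $H^*(G)$. If there is no bad
class, take $V'=V$.

Now let $s$ be bad, with plane $P=\langle s,v\rangle$ and complement
$W$, and put $q=s^2+sv+v^2$. The central extension of $G/\Phi(G)$ with
class $q$ is $Q_8\times E$, and $H^2(Q_8\times E)=\Sym^2V/\langle
q\rangle$. As $q\in R$, the projection $G\to G/\Phi(G)$ lifts to
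$Q_8\times E$. The lift is not an isomorphism, so $R\ne\langle
q\rangle$. Take an element of $R\setminus\langle q\rangle$ and write its
image in $\Lambda^2V$ as
\[ B=\epsilon\, s\wedge v+s\wedge\mu+v\wedge\mu'+B_W,\qquad
\epsilon\in\bbF_2,\quad \mu,\mu'\in W,\quad B_W\in\Lambda^2W . \]
All $\xi_j(B)$ vanish in $H^*(G)$. Hence
$s^2\xi_j(B_W)^2=s^2\xi_j(B)^2=0$. If $B_W$ were non-zero,
Lemma~\ref{lem.e}(a) would give $s^2e(W)^2=0$. So $B_W=0$,
and~\eqref{e.quat} gives
\[ \xi_1(B)=s^2\mu+s\mu^2+v^2\mu'+v\mu'^2,\qquad
\xi_2(B)=s\mu^4+v\mu'^4 . \]
Using~\eqref{e.quat} once more,
\[ 0=s\mu'^4\,\xi_1(B)+(s\mu'^2+s^2\mu')\,\xi_2(B)
=s^2\mu^2\mu'^2(\mu+\mu')^2 . \]
Since $s$ is bad, $\mu$ and $\mu'$ are linearly dependent. They are not
both zero, because $R$ embeds in $\Lambda^2V$. Therefore $B=a\wedge b$
with $0\ne a\in P$ and $b\notin P$.

Write $P=\langle a,a'\rangle$ and consider the planes
$V_1=\langle a,b\rangle$ and $V_2=\langle a,a'+b\rangle$. In $H^*(G)$ we
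have $e(V_1)=\xi_1(B)=0$ and $e(V_2)=\xi_1(B+s\wedge v)=0$. These planes
are not both quaternionic, for otherwise the sum of the three relations
belonging to $P$, $V_1$ and $V_2$ would give $a^2\in R$. Let $V'$ be one
that is not quaternionic.

Suppose that $s'\in V'$ is bad, with plane $P'$. Write
$V'=\langle s',t\rangle$. Then $t\notin P'$, so $t$ lies in a complement
$W'$ of $P'$. Since $s'^3=0$, we get $s'^2t^2=s'e(V')=0$, and thus
$s'^2e(W')^2=0$. This contradicts the choice of $P'$.
\end{proof}

\section{Subgroups of index 2}
\label{sect.index2}

Fix $0\ne s\in V$, let $H=\Ker(s)$ and choose $g\in G\setminus H$. We
shall use the Gysin exact sequence
\begin{equation} \label{e.gysin}
H^{i-1}(G)\xrightarrow{\ s\ }H^i(G)\xrightarrow{\res}H^i(H)
\xrightarrow{\tr}H^i(G)\xrightarrow{\ s\ }H^{i+1}(G),
\end{equation}
in which the transfer $\tr$ is $H^*(G)$-linear, and the Evens norm
$N\colon H^i(H)\to H^{2i}(G)$. The norm is multiplicative, commutes with
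inflation, and satisfies
\begin{equation} \label{e.norm}
N(a+b)=N(a)+N(b)+\tr(ab^g),\qquad \res N(a)=aa^g
\end{equation}
for classes $a,b$ of the same degree; see~\cite[Chapter~6]{evens}. It
takes the top Stiefel--Whitney class of a representation to the top
class of the induced representation; see~\cite{kahn84,fm}. In
particular, $N(\res t)=t(t+s)$ if $t$ has degree one.

We apply this also to $H\times\bbZ/2\subset G\times\bbZ/2$, writing
$H^*(G\times\bbZ/2)=H^*(G)[x]$. The polynomial
\[ f_G(x)=\sum_i w_i(\rho_G)\,x^{|G|-i} \]
is the top class of the tensor product of $\rho_G$ with the sign
representation of $\bbZ/2$. Since $\rho_G=\Ind\rho_H$, we have
\begin{equation} \label{e.fG}
f_G=N(f_H),\qquad N(x)=x^2+sx .
\end{equation}

Let $A\subset H^*(H)$ be the image of $\res$, which is the kernel of
$\tr$. Let $A'$ be the ring generated by $A$ and the classes
$w_i(\rho_H)$. Note that $g$ acts trivially on $A'$.

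\begin{lem} \label{lem.transfer}
(a) If $s^2=0$, then $\tr(A')\subset\omega(s)H^*(G)$, and
$\tr w_{2^{d-1}}(\rho_H)=\omega(s)$. Moreover, $d(H)\ge d$.

\smallskip
(b) If $s^2\ne0$ and $s$ is not bad, then $\tr(A')=0$.
\end{lem}

\begin{proof}
An irreducible real representation $\sigma$ of $H$ occurs in $\rho_H$
with multiplicity $\dim\sigma/\dim\End_H(\sigma)$. This is a power of
$2$, and is the same for $\sigma^g$. Now $\sigma\oplus\sigma^g$ is the
restriction of $\Ind\sigma$. After removing such pairs from $\rho_H$, we
are left with the $\sigma\simeq\sigma^g$ of multiplicity one. Each of
these is a real line, or underlies a non-real linear character $\chi$,
or underlies a quaternionic character $\chi$ of degree $2$. If
$\chi^g=\chi$, which is automatic in the last case, then $\chi$ extends
to $G$, and hence so does $\sigma$. What remains is the real form of the
sum of the characters in the group
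\[ Y=\{\lambda\in\Hom(H,\bbC^*)\mid \lambda^g=\lambda^{-1}\}. \]
Identify its $2$-torsion subgroup $Y[2]$ with $H^1(H)^g$. Let
$c(\lambda)\in H^2(H)$ be the first Chern class of $\lambda$ modulo $2$.
Thus $c$ is a homomorphism, and $c(t)=t^2$ for $t\in Y[2]$. We have
shown that
\begin{equation} \label{e.factor}
f_H=F(x)\prod_{t\in Y[2]}(x+t)
\prod_{\{\lambda,\lambda^{-1}\}\subset Y\setminus Y[2]}
\big(x^2+c(\lambda)\big),
\end{equation}
with $F\in A[x]$ monic.

Define a homomorphism $\epsilon\colon Y\to\bbZ/2$ by
$\lambda(g^2)=(-1)^{\epsilon(\lambda)}$. The corestriction of
$\lambda\in Y$ is the character of $G$ which is trivial on $H$ and sends
$g$ to $\lambda(g^2)$. Consequently
\begin{equation} \label{e.eps}
\tr c(\lambda)=\epsilon(\lambda)s^2\quad(\lambda\in Y),\qquad
\tr t=\epsilon(t)s\quad(t\in Y[2]).
\end{equation}

(a) Here every $c(\lambda)$ lies in $A$. By~\eqref{e.gysin}, $s=\tr t$
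for some $t\in H^1(H)$, and $t\in Y[2]$ because $t+t^g=\res s=0$. Let
$W$ be a complement of $s$ in $V$, identified with $\res V$. Then
$Y[2]=W\oplus\langle t\rangle$, so $d(H)\ge d$. The first product
in~\eqref{e.factor} equals $\phi_W(x)(\phi_W(x)+\phi_W(t))$. Since
$t^2=c(t)\in A$, we have $\phi_W(t)\in e(W)t+A$. Thus
\[ f_H=F_1(x)\big(F_2(x)+e(W)t\big), \]
where $F_1,F_2\in A[x]$ are monic and $F_2$ has degree $2^{d-1}$. It
follows that $A'$ lies in the ring $A+Ae(W)t$ and that
$w_{2^{d-1}}(\rho_H)\in e(W)t+A$. As $\tr(e(W)t)=\omega(s)$, this proves
(a).

(b) We must show that $f_H\in A[x]$. By~\eqref{e.gysin}, $s$ is not a
transfer. So $Y[2]=\res V$, and $Y[2]$ lies in $Y_0=\Ker(\epsilon)$.
By~\eqref{e.eps} the factors of~\eqref{e.factor} coming from $Y_0$ lie
in $A[x]$. We may therefore assume that $Y\ne Y_0$. Let $\Pi$ be the
product of the remaining factors.

The set $Y\setminus Y_0$ is a union of cosets of the subgroup
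$Y^2\neq 1$ of squares. On each of these cosets $c$ is constant and
inversion acts freely. If $|Y^2|\ge4$, then each factor of $\Pi$ occurs
an even number of times. Since $c(\lambda)^2=\res N(c(\lambda))\in A$,
we get $\Pi\in A[x]$.

If $|Y^2|=2$, then $Y_0=Y[2]$. Choose $\lambda\in Y\setminus Y_0$. It
has order $4$, is inverted by $g$, and satisfies $\lambda(g^2)=-1$.
Hence $G/\Ker(\lambda)\simeq Q_8$. This gives a quaternionic plane
$\langle s,v\rangle$ with $\lambda^2=\res v$. If $W$ is a complement of
this plane, then
\[ \Pi=\prod_{t\in W}\big(x^2+c(\lambda)+t^2\big)
\in e(W)^2c(\lambda)+A[x], \]
because $\prod_t(X+t^2)$ is additive in $X$ and $c(\lambda)^2\in A$. The
transfer of $e(W)^2c(\lambda)$ is $s^2e(W)^2$, which is zero since $s$
is not bad. So again $\Pi\in A[x]$.
\end{proof}

The kernel of squaring on $H^1(H)$ is a $g$-stable subspace. So if $H$
has a square-zero class, then it has one fixed by $g$.

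\begin{lem} \label{lem.norm}
Let $u'\in H^1(H)$ be a square-zero class fixed by $g$, and let
$\omega'=\omega(u')\in H^*(H)$.

\smallskip
(a) If $s^2=0$, then $N(\omega')$ is a multiple of $\omega(s)$.

\smallskip
(b) If $G$ has no square-zero class and $s$ is not bad, then
$N(\omega')=0$.
\end{lem}

\begin{proof}
Since $\res N(u')=u'^2=0$, the class $N(u')$ is a multiple of $s$. Let
$W\subset V$ be any subspace with $s\notin W$ and $u'\notin\res W$. Then
$u'e(\res W)$ divides $\omega'$, so $N(\omega')$ is a multiple of
\begin{equation} \label{e.div}
N(u')\prod_{0\ne t\in W}t(t+s).
\end{equation}

Suppose first that $u'\notin\res V$. Then $\tr u'=s$ by~\eqref{e.eps},
so $s^2=0$. Taking for $W$ a complement of $s$, we see
that~\eqref{e.div} is a multiple of $\omega(s)$.

Now suppose that $u'=\res v$. Then $v^2=sm$ for some $m\in V$, and
$N(u')=s(v+m)$. Applying $Sq^1$ to the first equation gives $sm(m+s)=0$.
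If $m\notin\langle s,v\rangle$, then~\eqref{e.div} vanishes for
$W=\langle m\rangle$, and we are done. So let
$m\in\langle s,v\rangle$, and let $W$ be a complement of
$\langle s,v\rangle$.

In case (a) the class~\eqref{e.div} is either $0$ or $sv\,e(W)^2$. Since
$sv^2=s^2m=0$, we also have
$\omega(s)=sv\prod_{0\ne t\in W}t(t+v)=sv\,e(W)^2$.

In case (b) we cannot have $m=0$ or $m=s$, as $v$ or $v+s$ would then be
a square-zero class. If $m=v$, then $N(u')=0$. If $m=v+s$, then
$\langle s,v\rangle$ is quaternionic and $N(u')=s^2$. Since $s^3=0$, the
class~\eqref{e.div} equals $s^2e(W)^2$, which is zero because $s$ is not
bad.
\end{proof}

\begin{lem} \label{lem.leading}
Let $K\ne1$ be a subgroup of $G$ and let $k\ge1$. If $w_i(\rho_K)=0$ for
$0<i<k$, then $w_i(\rho_G)=0$ for $0<i<k$, and $w_k(\rho_G)$ is the
transfer of $w_k(\rho_K)$. In particular, $\nu(K)\le\nu(G)$.
\end{lem}

\begin{proof}
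It suffices to treat the case $K=H$. Put $m=|H|$. Restriction to a
subgroup of order $2$ shows that $w_{m/2}(\rho_H)\ne0$, so $k<m$. Write
$f_H=x^m+F$, where $F$ has degree at most $m-k$ in $x$.
By~\eqref{e.norm} and~\eqref{e.fG},
\[ f_G=x^{2m}+s^mx^m+x^m\tr(F)+N(F), \]
and $N(F)$ has degree at most $2m-2k$ in $x$. Now compare the
coefficients of $x^{2m-i}$ for $i\le k$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm1}}
\label{sect.thm1}

If $E\subset G$ is elementary abelian of rank $r$, then $f_G$ restricts
to $\phi_{H^1(E)}(x)^{2^{n-r}}$. This proves part (a).

If $G$ has square-zero classes, choose any one of them, $u$, and put
$J=\omega(u)H^*(G)$. Otherwise put $J=0$. We prove by induction on $|G|$
that
\begin{equation} \label{e.claim}
f_G\equiv\sum_{j=n-r}^{n}a_jx^{2^j}\pmod{J[x]}
\end{equation}
for suitable $a_j\in H^*(G)$.

If $G$ is elementary abelian, then $f_G=\phi_V$ and~\eqref{e.claim}
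holds. The representation $\rho_{Q_8}$ is the sum of four real lines and
the $4$-dimensional representation given by $Q_8\subset SU(2)$. The
lines contribute $\phi_V(x)=x^4$, so $f_{Q_8}=x^8+w_4(\rho_{Q_8})x^4$.
If $f_K$ is additive and $t$ generates $H^1(\bbZ/2)$, then
\[ f_{K\times\bbZ/2}(x)=f_K(x)f_K(x+t)=f_K(x)^2+f_K(t)f_K(x). \]
Hence~\eqref{e.claim} also holds for the groups $Q_8\times E$, for which
$n-r=2$. From now on we exclude these two families. In particular,
$h=n-r-1\ge0$.

If $G$ has square-zero classes, let $s=u$. Otherwise let $s$ be any
non-zero element of the subspace $V'$ of Lemma~\ref{lem.choice}. The
group $H=\Ker(s)$ has rank at most $r$. By induction,
\[ f_H=\sum_{j\ge h}b_jx^{2^j}+F, \]
where $b_j$ is the coefficient of $x^{2^j}$ in $f_H$, and $F$ is either
zero or a multiple of the class $\omega'$ of Lemma~\ref{lem.norm}. That
lemma gives $N(F)\in J[x]$. Every summand above lies in $A'[x]$, and
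$\tr(A'[x])\subset J[x]$ by Lemma~\ref{lem.transfer}.
So~\eqref{e.norm} and~\eqref{e.fG} yield
\begin{equation} \label{e.step}
f_G\equiv\sum_{j\ge h}N(b_j)(x^2+sx)^{2^j}\pmod{J[x]}.
\end{equation}
Thus $f_G\equiv\sum_{j\ge h}a_jx^{2^j}$, where $a_j$ is the coefficient
of $x^{2^j}$ in $f_G$. It remains to see that $a_h\in J$.

Suppose that $s=u$. Then $a_h\equiv u^{2^h}N(b_h)$, which is zero if
$h\ge1$. If $h=0$, observe that $\rho_G$ contains the inflation of
$\rho_{G/\Phi(G)}$, so that $\phi_V$ divides $f_G$. Hence $a_0$ is a
multiple of $e(V)$, and $e(V)\in J$.

Suppose that $G$ has no square-zero class. Then~\eqref{e.step} is an
equality, valid for every non-zero $s\in V'$. It shows that
$f_G/x^{2^h}$ is divisible by $x+s$, whence
\[ a_h=\sum_{j>h}a_js^{2^j-2^h}. \]
Add these equations over the non-zero $s\in V'$, which are odd in
number. By Lemma~\ref{lem.e}(b), $a_h$ is a multiple of $e(V')=0$.

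This proves~\eqref{e.claim}, and with it part (b) and the first
assertion of (c). It also shows that, for every $2$-group $K$,
\begin{equation} \label{e.lower}
w_i(\rho_K)=0\quad\text{for }0<i<2^{d(K)-1}.
\end{equation}
Finally, let $u$ be a square-zero class and $H=\Ker(u)$. By
Lemma~\ref{lem.transfer}(a) we have $d(H)\ge d$. So~\eqref{e.lower} and
Lemmas~\ref{lem.leading} and~\ref{lem.transfer}(a) give
\begin{equation} \label{e.omega}
w_{2^{d-1}}(\rho_G)=\tr w_{2^{d-1}}(\rho_H)=\omega(u).
\end{equation}
Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}:
(a) $\Longleftrightarrow$ (b) $\Longleftrightarrow$ (c)
$\Longleftarrow$ (d)}
\label{sect.easy}

Restriction from $G$ to $S$ is injective and sends the total class
$w(\rho_G)$ to an odd power of $w(\rho_S)$. Hence $\nu(G)=\nu(S)$. The
least positive element of $I(S)$ is $2^{n-1}$.

If (c) fails, Theorem~\ref{thm1} shows that (b) fails and that
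$\nu(S)=n$. If (c) holds, then $S$ is not elementary abelian, so
$d(S)<n$. By~\eqref{e.lower} and~\eqref{e.omega} we have $\nu(S)=d(S)$,
and both (a) and (b) hold. This proves the equivalence of (a), (b) and
(c), and the last assertion of the theorem.

\smallskip
(d) $\Longrightarrow$ (c): Let $u\in H^1(M)$ be a square-zero class and
put $W=H^1(E)$. If $M$ is cyclic, then $\omega(u)=u\,e(W)$ is non-zero
by the K\"unneth formula.

Otherwise $H^1(M)=\langle u,v\rangle$. If $uv$ were zero,
then~\eqref{e.gysin} would show that the kernel of $u$ in $M$ needs
three generators. This is impossible, since subgroups of metacyclic
groups are metacyclic. Now $\omega(u)=uv\prod_{0\ne t\in W}t(t+v)$, and
its component in $H^2(M)\otimes H^*(E)$ is $uv\otimes e(W)^2\ne0$. \qed

\section{Conclusion of the proof of Theorem~\ref{thm2}:
(c) $\Longrightarrow$ (d)}
\label{sect.class}

Call a $2$-group \emph{exceptional} if it satisfies condition (c). By
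the previous section, a $2$-group $K\neq 1$ is exceptional if and only
if $2^{\nu(K)}<|K|$, and then $\nu(K)=d(K)$. In this section $G$ is an
exceptional $2$-group with a square-zero class $u$, and $V$, $R$, $d$
are as in Section~\ref{sect.products}.

\begin{lem} \label{lem.omega}
(a) Every subgroup $K$ of $G$ has $d(K)\le d$.

\smallskip
(b) The elements of $G$ of order at most $2$ form an elementary abelian
subgroup $\Omega$ of rank $d$.

\smallskip
(c) Every subgroup $K$ properly containing $\Omega$ is exceptional, with
$d(K)=d$.
\end{lem}

\begin{proof}
(a) For $K\ne1$ we have $d(K)\le\nu(K)\le\nu(G)=d$, by~\eqref{e.lower}
and Lemma~\ref{lem.leading}.

(b) Since $u$ lifts to $\bbZ/4$, the subgroup $H=\Ker(u)$ contains every
involution. By Lemma~\ref{lem.transfer}(a) and the inequalities just
proved, $d(H)=\nu(H)=d$. If $|H|=2^d$, then $H$ is elementary abelian.
Otherwise $H$ is exceptional, and we conclude by induction.

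(c) We have $d=\nu(\Omega)\le\nu(K)\le\nu(G)=d$ and $|K|>2^d$.
\end{proof}

\begin{lem} \label{lem.relations}
Let $P=H^1(G/\Omega)\subset V$. Then $\dim P\le2$. If $\dim P=2$, then
$P=\langle u,v\rangle$, the cup product is a non-degenerate pairing
$P\times P\to\langle uv\rangle\simeq\bbF_2$, and
$\omega(u)=uv\,e(W')^2$ for every complement $W'$ of $P$.
\end{lem}

\begin{proof}
Let $W$ be a complement of $u$, and let $\mathfrak a\subset\Sym(W)$ be
the ideal of elements which annihilate $u$ in $H^*(G)$. Since $u^2=0$,
this ideal is stable under the Steenrod squares. It does not contain
$e(W)$. So it contains no non-zero linear form and, by
Lemma~\ref{lem.e}(a), no quadratic form other than a square. Nor can it
contain $a^2$ and $b^2$ for independent $a$ and $b$, as it would then
contain $ab(a+b)$.

Write an element of $R$ as $\alpha u^2+ut+q$ with $t\in W$ and
$q\in\Sym^2W$. Multiplying by $u$, we see that $q\in\mathfrak a$. If
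$q=0$, then $t\in\mathfrak a$, so $t=0$. If $q=v^2\ne0$, then applying
$Sq^1$ gives $t^2\in\mathfrak a$, so $t\in\langle v\rangle$. Therefore
\[ R=\langle u^2\rangle\quad\text{or}\quad
R=\langle u^2,\ v^2+\epsilon uv\rangle,\quad\epsilon\in\bbF_2 . \]
Put $P_1=\langle u\rangle$ in the first case and
$P_1=\langle u,v\rangle$ in the second. We claim that $P=P_1$.

The elements of $P_1$ are nilpotent, so they vanish on $\Omega$.
Conversely, let $0\ne s\in P$. By Lemma~\ref{lem.omega},
$d(\Ker(s))=d$. So~\eqref{e.gysin} gives a non-zero $m\in V$ with
$sm\in R$. Since $R\subset\Sym^2P_1$, this forces $s\in P_1$, and the
claim follows.

In the second case the description of $R$ shows that the pairing is
non-degenerate and that $uv^2=0$. Hence
$\omega(u)=uv\prod_{0\ne t\in W'}t(t+v)=uv\,e(W')^2$.
\end{proof}

\begin{lem} \label{lem.cyclic}
Let $g\in G\setminus\Omega$, let $z$ be the involution of
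$\langle g\rangle$, and let $K_0=\Omega\langle g\rangle$.

\smallskip
(a) There is a homomorphism $\ell\colon\Omega\to\bbZ/2$ with $\ell(z)=0$
such that $\tau^g=\tau z^{\ell(\tau)}$ for all $\tau\in\Omega$. In
particular, $g^2$ centralizes $\Omega$.

\smallskip
(b) $K_0$ has the form described in Theorem~\ref{thm2}(d).

\smallskip
(c) Suppose that $\ell\ne0$. If $u_0,\eta\in H^1(K_0)$ restrict to $0$
and $\ell$ on $\Omega$, respectively, then $u_0\eta^2=0$.
\end{lem}

\begin{proof}
(a) We have $|K_0|=2^d\,|\langle g^2\rangle|$ and $d(K_0)=d$. So
$\Phi(K_0)=\langle g^2\rangle$, and
$[\Omega,g]\subset\Omega\cap\langle g^2\rangle=\langle z\rangle$.

(b) Let $E$ be a complement of $\langle z\rangle$ in $\Ker(\ell)$. If
$\ell=0$, then $K_0=\langle g\rangle\times E$. Otherwise choose
$\tau\in\Omega$ with $\ell(\tau)=1$. Then $K_0=M\times E$, where
$M=\langle g,\tau\rangle$ and $\tau g\tau=gz$. The order of $g$ is at
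least $8$, since otherwise $g\tau$ would be an involution outside
$\Omega$. Thus $M$ is metacyclic, and
$M/\langle z\rangle\simeq\bbZ/2^k\times\bbZ/2$ with $k\ge2$.

(c) We may assume that $u_0\ne0$. Both classes come from
$M/\langle z\rangle$. The cohomology ring of this group is
$\bbF_2[u_0,y,\eta]/(u_0^2)$, where $y$ has degree $2$ and $Sq^1y=0$. As
$M$ is not abelian, its extension class is
$\kappa=u_0\eta+\alpha y+\beta\eta^2$ with $\alpha,\beta\in\bbF_2$. This
class vanishes on $M$, and hence so does $Sq^1\kappa=u_0\eta^2$.
\end{proof}

If $G/\Omega$ is cyclic, Lemma~\ref{lem.cyclic}(b) finishes the proof.
Assume from now on that it is not. Then $\dim P=2$, so the image of
$\Omega$ in $G/\Phi(G)$ has rank $d-2$. Thus
$\Omega_0=\Omega\cap\Phi(G)$ has rank $2$.

\begin{lem} \label{lem.centralizer}
An element $g\in G$ which centralizes $\Omega_0$ centralizes $\Omega$.
\end{lem}

\begin{proof}
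Suppose not, and keep the notation of Lemma~\ref{lem.cyclic}. Then
$\ell\ne0$ and $\ell(\Omega_0)=0$. Since $K_0\ne G$, there is a subgroup
$K$ containing $K_0$ with index $2$. The group $K/\Omega$ is not cyclic,
for otherwise $g$ would be a square modulo $\Omega$ and would centralize
$\Omega$. By Lemma~\ref{lem.omega}(c), $K$ is exceptional. So
Lemma~\ref{lem.relations} applies to $K$, with a plane
$P_K=H^1(K/\Omega)=\langle u_K,v_K\rangle$.

The form $\ell$ vanishes on $\Omega\cap\Phi(K)\subset\Omega_0$, and so
extends to a class $\eta\in H^1(K)$. As $\eta\notin P_K$, there is a
complement $W'$ of $P_K$ containing $\eta$.

We have $K_0=\Ker(s)$ for some $s\in P_K$. Using the pairing on $P_K$,
choose a non-zero $m'\in P_K$ with $sm'=0$, and then $m\in P_K$ with
$mm'=u_Kv_K$. By~\eqref{e.gysin}, $m'=\tr t$ for some $t\in H^1(K_0)$.
Therefore
\[ \omega(u_K)=m'm\,e(W')^2=\tr\big(t\cdot\res(m\,e(W')^2)\big). \]
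But $m\eta^2$ divides $m\,e(W')^2$, and $\res(m\eta^2)=0$ by
Lemma~\ref{lem.cyclic}(c). So $\omega(u_K)=0$, a contradiction.
\end{proof}

By Lemma~\ref{lem.centralizer}, the image of $G$ in the automorphism
group of $\Omega$ embeds in that of $\Omega_0\simeq(\bbZ/2)^2$, and so
has order at most $2$. If it is non-trivial, then by
Lemmas~\ref{lem.cyclic}(a) and~\ref{lem.centralizer} its fixed points
form a hyperplane of $\Omega$ not containing $\Omega_0$. In either case
$\Omega_0$ has a complement $E$ in $\Omega$ which is central in $G$.

Since $E\cap\Phi(G)=1$, we have $G=M\times E$, where $M$ is the preimage
of a complement of the image of $E$ in $G/\Phi(G)$. The class $u$
vanishes on $E$, so $M$ maps onto $\bbZ/4$. For each subgroup $K$ of
$M$, Lemma~\ref{lem.omega}(a) gives
\[ d(K)+d-2=d(K\times E)\le d, \]
so $d(K)\le2$. By a theorem of Blackburn, a $2$-group is metacyclic if
it and all its maximal subgroups can be generated by two elements;
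see~\cite{blackburn} or~\cite[\S44]{berkovich}. Hence $M$ is metacyclic,
and Theorem~\ref{thm2} is proved. \qed

\section{Proof of Theorem~\ref{thm3}}
\label{sect.chern}

In this section the coefficients are $\bbZ/p$. Let
$x\in H^2(\bbZ/p)$ be the Chern class of a faithful character, and put
\[ F_G(x)=\sum_ic_i(\bbC[G])\,x^{p^n-i}\in H^*(G\times\bbZ/p). \]
If $E$ is elementary abelian of rank $r$, then
$F_E=\prod_{s\in H^1(E)}(x+\beta s)$, where $\beta$ is the Bockstein.
This is the Dickson polynomial, whose non-zero terms are those in
$x,x^p,\dots,x^{p^r}$. For such a subgroup $E\subset G$, the polynomial
$F_G$ restricts to $F_E^{p^{n-r}}$. So the classes listed in the theorem
are non-zero. We prove that the others vanish by induction on $|G|$. We
may assume that $G$ is not elementary abelian, so that $h=n-r-1\ge0$.

Let $0\ne s\in H^1(G)$ and $H=\Ker(s)$. The Evens norm takes top Chern
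classes to top Chern classes of induced
representations~\cite{evens65,fm}. Hence $F_G=N(F_H)$ and
$N(x)=x^p-(\beta s)^{p-1}x$.

An irreducible character of $H$ either extends to $G$, or has $p$
conjugates whose sum extends to $G$. So $\bbC[H]$ extends to $G$, and
the coefficients of $F_H$ are restrictions. For classes $a,b$ of the
same even degree, $N(a+b)-N(a)-N(b)$ is the transfer of a polynomial in
the conjugates of $a$ and $b$; see~\cite[Chapter~6]{evens}. If $a$ and
$b$ are restrictions, this transfer is zero. By induction
$F_H=\sum_{j\ge h}b_jx^{p^j}$, and we obtain
\[ F_G=\sum_{j\ge h}N(b_j)\big(x^p-(\beta s)^{p-1}x\big)^{p^j}. \]
Thus $F_G=\sum_{j\ge h}a_jx^{p^j}$, and $F_G/x^{p^h}$ vanishes at
$x=\beta s$. Summing over all $s\ne0$ gives
\[ a_h=\sum_{j>h}a_j\sum_{s\ne0}(\beta s)^{p^j-p^h}. \]
The proof of Lemma~\ref{lem.e}(b) works over $\bbF_p$ and shows that
each inner sum is a multiple of $\prod_{s\ne0}\beta s$.
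Serre~\cite{serre87} proved that, for a $p$-group which is not
elementary abelian, the product of the $\beta s$ over a set of
representatives of the lines in $H^1(G)$ is zero. Hence $a_h=0$. \qed

\section{Applications}
\label{sect.appl}

Let $G$ be a finite group with a non-trivial Sylow $2$-subgroup $S$.

\subsection*{Classes of low degree}

Theorem~\ref{thm2} lists the groups with any given value of $\nu$. The
value $1$ occurs for cyclic $S$, and the value $2$ belongs to the case
studied in~\cite{kahn83}. Here is the next one.

\begin{prop}
We have $w_1(\rho_G)=w_2(\rho_G)=0$ and $w_4(\rho_G)\ne0$ if and only if
$S$ is one of the following:

\smallskip
(a) $(\bbZ/2)^3$, the dihedral group of order $8$, or $Q_8$,

\smallskip
(b) $M\times\bbZ/2$, where $M$ is a non-cyclic metacyclic group which
maps onto $\bbZ/4$.
\end{prop}

\begin{proof}
The condition says that $\nu(G)=3$. By Theorem~\ref{thm2}, this means
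that $S$ is either non-exceptional of order $8$, or exceptional with
$d(S)=3$. These are cases (a) and (b). (The group
$\bbZ/2^k\times(\bbZ/2)^2$, $k\ge2$, arises from
$M=\bbZ/2^k\times\bbZ/2$.)
\end{proof}

\subsection*{Trace forms}

Let $K$ be a field of characteristic different from $2$ and let $L$ be a
$G$-Galois $K$-algebra. Denote by $w_i(q_L)\in H^i(K,\bbZ/2)$ the
Hasse--Witt invariants of its trace form $q_L$.

\begin{prop}
Unless $S$ is a metacyclic group mapping onto $\bbZ/4$, we have
$w_i(q_L)=0$ for $0<i<|S|/2$.
\end{prop}

\begin{proof}
Let $\varphi$ be the homomorphism from the absolute Galois group of $K$
to $G$ which defines $L$. By a theorem of Kahn (see~\cite{kahn84}
or~\cite[\S25]{gms}),
\[ w_i(q_L)=\varphi^*w_i(\rho_G)+(i-1)\,(2)\cdot\varphi^*w_{i-1}(\rho_G)
\qquad(i\ge1). \]
So it suffices to show that $\varphi^*w_i(\rho_G)=0$ for $0<i<|S|/2$.
After an extension of $K$ of odd degree and a conjugation, we may assume
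that $\varphi$ takes values in $S$. Then $\varphi^*w(\rho_G)$ is a power
of $\varphi^*w(\rho_S)$, and we are done if $S$ is not exceptional.

If $S$ is exceptional, then $d(S)\ge3$ by our hypothesis and
Theorem~\ref{thm2}. So $\omega(u)$ has a factor $ab(a+b)$ with
$a,b\in H^1(S)$. In Galois cohomology $t^2=(-1)\cdot t$ for every class
$t$ of degree one, whence $\varphi^*(a^2b+ab^2)=0$. Thus
$\varphi^*\omega(u)=0$, and Theorem~\ref{thm1}(c) gives the result.
\end{proof}

\end{document}
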